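# The Origin and the Law of Flow Randomization in a Streaky Boundary Layer

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines when, where and with what probability law a spanwise symmetric boundary layer becomes random. Simulations have attributed the loss of symmetry to background noise, to internal instability or to numerical error. We settle the question for a class of exact flat-plate flows carrying lifted streaks, using the three-dimensional Navier–Stokes equations with a no-slip wall. Noise of size $e^{-\kappa Re}$ stays exponentially small until the integrated growth rate of the streaks reaches $\kappa$. At that time every Leray–Hopf solution converges, around each streak, to one nonlinear Euler solution of order one, and the noise decides only its delay and its streamwise position. For independent noise of any distribution with finite variance, the delays have the Gumbel law and the positions are uniform. The asymmetry starts in the middle of the layer. A dense row of streaks loses its reflection symmetry and keeps its period. A sparse row loses both, and its streaks become statistically independent. The spectral condition that we use is proved for examples of both kinds.

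## Nomenclature

| Symbol | Meaning |
|---|---|
| $\nu=1/Re$, $\tau=\nu t$ | viscosity and slow time, in the units of one streak |
| $x,y,z$ | streamwise, spanwise and wall-normal coordinates |
| $\alpha$ | fundamental streamwise wave number |
| $F$, $H$ | laminar profile and its thickness |
| $S$, $h$ | streak profile and its height above the plate |
| $M$, $d$ | number and spacing of the streaks |
| $\lambda$, $\sigma$, $N$ | leading eigenvalue, its real part, and $\int_0^\tau\sigma$ |
| $\varphi$, $\varphi^*$ | leading mode and adjoint mode |
| $\varepsilon=e^{-\kappa/\nu}$ | noise level |
| $P$ | projection onto solenoidal fields |
| $\Vert\cdot\Vert$, $\langle\cdot,\cdot\rangle$ | $L^2$ norm and product, linear in the first slot |
| $O(\nu^\infty)$ | smaller than every power of $\nu$ |

## I. Introduction

A transitional boundary layer first develops orderly structures, and only later ceases to be repeatable. The second step is called randomization. Meyer, Rist and Kloker [2] studied it by direct numerical simulation (DNS) with background disturbances. Thapa, Lu and Liu [1] added no such disturbances and still saw it. In their DNS the reflection symmetry was lost in the middle of the layer, and the spanwise period doubled afterwards. They concluded that the cause is an internal instability, and suggested a shift between C-type and K-type transition as the mechanism.

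Later work has not removed the disagreement. Lin and Schmidt [3] found organized antisymmetric modes in K-type transition without antisymmetric input. Liao [4] stressed that exact solutions keep their symmetry, and regards its loss in DNS as an artifact of numerical noise. In these studies the evidence on the growth of asymmetry is numerical.

The rigorous results closest to ours are those of Grenier [5] and of Grenier and Nguyen [6]. The latter reach an order-one deviation from a boundary layer, using specially built two-dimensional perturbations and forces of algebraically small size. They do not describe what an arbitrary noise does. Unstable manifolds of the Euler equations were constructed by Lin and Zeng [7]. The integrated growth rate is the basis of the empirical $e^N$ method [8], and random exit from an unstable equilibrium is well understood in finite dimensions [9].

Here we follow arbitrary square-integrable noise from exponentially small size into the nonlinear stage, and we identify the limiting random flow. We know of no earlier theorem of this kind for a boundary layer. No regularity of the viscous solution is assumed.

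Our flows differ from the simulated one in [1]. They are incompressible and develop in time, and they carry streaks instead of vortex rings. The streaks are also narrow: their height exceeds their spacing by more than a factor $\log Re$.

## II. Case Setup and Validation

### 2.1 Case setup

The plate is $z=-h$, and $x$ has period $2\pi/\alpha$. We consider two arrangements as $\nu\to0$.

* **Sparse row.** There are $M$ streaks, with $M$ fixed and $d/\log Re\to\infty$. The spanwise period is $Md$. We put $Y=\mathbb R$ and $\rho=(y^2+z^2)^{1/2}$.
* **Dense row.** The spanwise period $d$ is fixed and the streak profile has period $d/2$, so the box holds two periods, as in [1]. We put $M=1$, $Y=\mathbb R/d\mathbb Z$ and $\rho=|z|$. Sums over $j$ contain only $j=0$.

In both cases we assume

$$h/(d\log Re)\to\infty,\qquad h\le Re,\qquad H\ge h. \tag{1}$$

The fluid domain is $\Omega$, and $\Omega_j$ is its part with $|y-jd|<d/2$.

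Let $F(z,\tau)$ solve the heat equation, vanish on the plate and start from $F_0((z+h)/H)$. Here $F_0(0)=0$, and $F_0$ is bounded with all its derivatives. The Blasius profile is allowed. Let $S(y,z,\tau)$ solve the heat equation on $Y\times\mathbb R$ for $0\le\tau\le\tau_1$. We assume that $S$ is even in $y$ and that $S$ and its derivatives decay at a fixed exponential rate in $\rho$. Put

$$U=F+\sum_{j\in\mathbb Z}\big[S(y-jd,z,\tau)-S(y-jd,-z-2h,\tau)\big].$$

Then $Ue_x$ is an exact unforced no-slip solution. It is spanwise periodic and invariant under the reflection

$$\mathcal Ru=(u_1,-u_2,u_3)(x,-y,z).$$

From now on we use the frame moving with speed $F(0,\tau)$, and subtract this number from $F$ and $U$. The disturbance $v$ vanishes on the plate and satisfies

$$\partial_tv+U\partial_xv+(v\cdot\nabla U)e_x+v\cdot\nabla v-\nu\Delta v+\nabla p=\varepsilon g,\qquad \nabla\cdot v=0,\qquad v(0)=\varepsilon\xi. \tag{2}$$

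The noise consists of a solenoidal field $\xi$ and a force $g$. It may act anywhere. We require only that, for some fixed $J>0$,

$$\|\xi\|+\sup_t\|g(t)\|\le\nu^{-J}. \tag{3}$$

A *solution* is any Leray–Hopf solution of (2), that is, a weakly continuous weak solution in $L^\infty L^2\cap L^2H_0^1$ obeying the energy inequality from $t=0$. Without noise, that inequality gives $v=0$.

### 2.2 Instability condition

On $D_0=(\mathbb R/\frac{2\pi}\alpha\mathbb Z)\times Y\times\mathbb R$, the Euler operator linearized at a frozen streak is

$$L_\tau w=-P\big(S\partial_xw+(w\cdot\nabla S)e_x\big).$$

**Condition (A).** For $0\le\tau\le\tau_1$, $L_\tau$ has an algebraically simple eigenvalue $\lambda(\tau)$ in the harmonic $e^{i\alpha x}$. It is continuous in $\tau$, and $\sigma=\operatorname{Re}\lambda>0$. Apart from its conjugate in $e^{-i\alpha x}$, all other eigenvalues have smaller real part. The mode is sinuous, $\mathcal R\varphi=-\varphi$, and in the dense row it has period $d/2$.

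Sinuous modes of boundary layer streaks are familiar from computation [10]. We need two ways of writing the linear problem.

First, let $\partial_tw=Lw$ and $f=w\cdot\nabla S$. The pressure satisfies $\Delta p_1=-2\partial_xf$, and $(\partial_t+S\partial_x)f=-\nabla S\cdot\nabla p_1$. When $\Delta$ is applied, the second derivatives of $f$ on the right cancel:

$$(\partial_t+S\partial_x)\Delta f=-2\nabla^2S:\nabla^2p_1-\nabla\Delta S\cdot\nabla p_1-\Delta S\,\partial_xf. \tag{4}$$

Second, in the harmonic $e^{ikx}$ with $k>0$, write the spectral parameter as $\Lambda=-ikc$, with $\operatorname{Im}c>0$. Eliminating the velocity shows that the eigenvalues, with their multiplicities, are the characteristic values of the analytic Fredholm family

$$\mathcal A=k^2-\partial_y^2-\partial_z^2+\frac{2\nabla S\cdot\nabla}{S-c}:\ H^2\to L^2. \tag{5}$$

Hence $\lambda$ is isolated. Elliptic regularity for (5) and for the adjoint pressure equation shows that $\varphi$ and $\varphi^*$ are smooth and decay exponentially in $\rho$. In a fixed harmonic $L_\tau$ is bounded and $C^1$ in $\tau$. We may therefore take both modes $C^1$ in $\tau$ with values in $L^2$, with $\langle\varphi,\varphi^*\rangle=1$ and $\|\varphi^*\|=1$. We put $\sigma_0=\min\sigma$.

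### 2.3 Validation of the condition

**Proposition.** For each arrangement there are $\alpha$, $S$ and $\tau_1>0$ satisfying (A).

*Proof.* We use the Gohberg–Sigal theorem [11]: the total multiplicity of the characteristic values of an analytic Fredholm family inside a contour is unchanged by an analytic perturbation that is small enough in norm on the contour.

For an eigenfunction with $\operatorname{Re}\Lambda>0$ we have $f\ne0$. Identity (4) excludes $k=0$ and gives $k^2\operatorname{Re}\Lambda\le C(1+|k|)$. The energy identity gives $|\Lambda|\le C(1+|k|)$. So when $\operatorname{Re}\Lambda$ is bounded below, only finitely many harmonics and a compact set of $\Lambda$ matter. This is uniform for $S$ bounded in $C^3$.

*Step 1: a profile depending on $y$ alone.* Use the following data.

| Row | $U_0$ | $U_s$ | $\mathcal K$ | $K_0$ | $X_0$ |
|---|---|---|---|---|---|
| sparse | $\operatorname{sech}^2y$ | $2/3$ | $6\operatorname{sech}^2y$ | $2$ | $\operatorname{sech}^2y$ |
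| dense, $d=4\pi$ | $\cos y$ | $0$ | $1$ | $1$ | $1$ |

In both cases $U_0''=-\mathcal K(U_0-U_s)$, and $X_0$ is the ground state of $-\partial_y^2-\mathcal K$, with eigenvalue $-K_0^2$. Rayleigh's equation at wave number $K$ is

$$-X''+(K^2-\mathcal K)X=(c-U_s)\frac{\mathcal KX}{U_0-c}.$$

For $\operatorname{Im}c>0$, multiplying by $\bar X$ and combining real and imaginary parts gives

$$\int|X'|^2+(K^2-\mathcal K)|X|^2=-|c-U_s|^2\int\frac{\mathcal K|X|^2}{|U_0-c|^2}.$$

The left side is at least $(K^2-K_0^2)\|X\|^2$, and $\int\mathcal K|X|^2\ge K^2\|X\|^2$. So there is no instability for $K\ge K_0$, and all unstable $c$ tend to $U_s$ as $K\uparrow K_0$.

Deform the $y$-contour around the points where $U_0=U_s$. The dispersion relation is then analytic near $(U_s,K_0)$. First-order perturbation theory gives the Tollmien–Lin formula [12]

$$(K^2-K_0^2)\|X_0\|^2=(c-U_s)I_0+\text{higher order},\qquad \operatorname{Im}I_0=\pi\sum_{U_0=U_s}\frac{\mathcal KX_0^2}{|U_0'|}>0.$$

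Thus there is exactly one root $c(K)$. It is simple and analytic, with $\operatorname{Im}c'(K_0)<0$. Its stream function is even, and $2\pi$-periodic in the dense row, so its pressure is odd.

Fix $\alpha>K_0/2$ so close to $K_0$ that this description holds on $[\alpha,K_0]$, with $\operatorname{Im}c'<0$ there. Put $c_0=c(\alpha)$ and $\sigma_1=\alpha\operatorname{Im}c_0$. Let $\mathcal A^0$ be (5) for $S=U_0$. By Fourier transformation in $z$, it is invertible for $\operatorname{Re}\Lambda\ge\sigma_1$, except at $k=\alpha$, $c=c_0$.

Near that point, the $z$-independent part of $\mathcal A^0$ has a simple eigenvalue $\omega(c)$ with $\omega(c(K))=\alpha^2-K^2$. Hence $\omega'(c_0)=-2\alpha/c'(\alpha)$ and $\operatorname{Re}(i\omega'(c_0))>0$.

*Step 2: trapping the mode in $z$.* We use the weak-coupling method of Simon [13]. Under $U_0\to U_0+\delta U_1$, the root $c_0$ moves by $\delta c_1(U_1)+O(\delta^2)$. The functional $c_1$ is real-linear, with $c_1(U_0)=c_0$ and $c_1(1)=1$. In the sparse row we replace the constant $1$ by a wide even cutoff. Since $c_0$ is not real, a real combination $U_1$ of these two functions satisfies

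$$\omega'(c_0)\,c_1(U_1)=2\mu_0,\qquad \mu_0=\sqrt{i\omega'(c_0)},\qquad\operatorname{Re}\mu_0>0.$$

Let $\mathcal A^\delta$ belong to $U_0+\delta b(z)U_1$, where $b=\pi^{-1/2}e^{-z^2}$. For small $\delta$, characteristic values with $\operatorname{Re}\Lambda>\sigma_1$ can occur only for $k=\alpha$ and $c$ near $c_0$. There $\omega(c)\notin(-\infty,0]$, so we may put $\mu=\sqrt{\omega(c)}$ with $\operatorname{Re}\mu>0$.

The singular part of $(\mathcal A^0)^{-1}$ is the eigenprojection of $\omega$ times the kernel $e^{-\mu|z-z'|}/2\mu$. Placed between two factors $e^{-\sqrt{1+z^2}}$, the inverse is therefore a rank-one operator divided by $2\mu$, plus an operator analytic at $\mu=0$. The Gaussian coefficients of $\mathcal A^\delta-\mathcal A^0$ absorb these factors.

The characteristic values are thus the roots of a scalar analytic equation. By the definition of $c_1$ and $\int b=1$, it reads

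$$2\mu=\delta\,\omega'(c_0)c_1(U_1)+O(\delta^2+\delta|\mu|).$$

By Rouché's theorem it has one simple root, $\mu=\delta\mu_0+O(\delta^2)$. This means $c=c_0+i\delta^2+O(\delta^3)$. Fix such a small $\delta$.

*Step 3: localizing the profile.* Let $\mathcal A^{\delta,\ell}$ belong to

$$S(y,z,0)=e^{-z^2/\ell^2}U_0(y)+\delta b(z)U_1(y),$$

and consider $\operatorname{Re}\Lambda\ge\sigma_1+\alpha\delta^2/2$. In this region the operators for the profiles $aU_0$, $0\le a\le1$, are uniformly invertible. Patch their inverses with a partition of unity in $z$ of scale $\sqrt\ell$. The errors are $O(\ell^{-1/2})$, so $(\mathcal A^{0,\ell})^{-1}$ is bounded for large $\ell$ and converges strongly to $(\mathcal A^0)^{-1}$.

Also $\mathcal A^{\delta,\ell}-\mathcal A^{0,\ell}$ converges in norm to the compact operator $\mathcal A^\delta-\mathcal A^0$. Hence $(\mathcal A^{0,\ell})^{-1}\mathcal A^{\delta,\ell}$ converges in norm to $(\mathcal A^0)^{-1}\mathcal A^\delta$. For large $\ell$ the region therefore contains exactly one characteristic value, and it is simple.

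The same count holds among odd pressures ($2\pi$-periodic ones in the dense row), so the mode has the required symmetry. Under the heat flow, (5) is norm-continuous in $\tau$, so the count persists on some interval $[0,\tau_1]$. ∎

## III. Results on "Randomization"

Assume (1), (3) and (A). For a fixed $\tau_*\in(0,\tau_1)$ and $\zeta\in\mathbb C$, we shall show that there is a unique solution $V_\zeta$ on $D_0$ of

$$\partial_sV=L_{\tau_*}V-P(V\cdot\nabla V),\qquad \|V(s)\|_{H^5}=O(e^{\sigma s}),\qquad e^{-\lambda s}\langle V(s),\varphi^*\rangle\to\zeta\quad(s\to-\infty). \tag{6}$$

Here the spectral data are taken at $\tau_*$. Let $T_\zeta\le\infty$ be the end of its lifespan in $H^5$. The solution $V_\zeta$ depends on neither $Re$ nor the noise.

### 3.1 The noise level fixes the onset, and asymmetry starts in the middle

In Section 4.3 we construct deterministic fields $\Psi_j(t)$ with $\|\Psi_j(t)\|\le Ce^{-\sigma_0t/2}$. At $t=0$ they approach in $L^2$ the adjoint mode centered on streak $j$. Define the receptivity coefficients

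$$\zeta_j^\nu=\langle\xi,\Psi_j(0)\rangle+\int_0^{\tau_1/\nu}\langle g,\Psi_j\rangle\,dt,\qquad j=0,\dots,M-1.$$

**Theorem 1.** The following hold for every solution of (2).

(i) If $\tau\le\tau_1$ and $N(\tau)<\kappa$, then for all noise satisfying (3),

$$\|v(t)\|\le\exp\big[(N(\nu t)-\kappa+o(1))Re\big],\qquad 0\le t\le\tau Re.$$

(ii) Let $\kappa=N(\tau_*)$. There are times $t_\nu$ and shifts $x_\nu$, independent of the noise, with $\nu t_\nu\to\tau_*$ and the following property. If $\zeta_j^\nu\to\zeta_j$ along a sequence $\nu\to0$, and $s_1<\min_jT_{\zeta_j}$, then for each $j$

$$\sup_{-t_\nu\le s\le s_1}\big\|v(t_\nu+s)-V_{\zeta_j}(s,x-x_\nu,y-jd,z)\big\|_{L^2(\Omega_j)}\to0. \tag{7}$$

(iii) Throughout the interval in (ii), the $L^2$ norm of $v$ in $|z|>h/2$ is $O(\nu^\infty)$.

Thus $\exp(-N(\tau)Re)$ is, at exponential order, the sharp noise threshold for onset by slow time $\tau$. Wherever the noise acts, the bottom and the top of the layer are still symmetric when the middle has changed by order one.

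### 3.2 The random state does not remember the noise distribution

We model round-off by independent errors in small cells. Tile the part $|z|<h$ of $\Omega$ by boxes whose largest diameter tends to zero. Let $q_i$ be the $L^2$-normalized indicator functions of the boxes, multiplied by the three coordinate vectors. Suppose there are at most $\nu^{-J}$ of them. Take

$$g=0,\qquad \xi=P\sum_i\eta_iq_i,$$

where the $\eta_i$ are independent copies of any fixed real random variable with mean zero and variance one.

**Theorem 2.** Let $\kappa=N(\tau_*)$.

(i) The coefficients $\zeta_j^\nu$ converge in law to independent standard complex Gaussian variables $\zeta_j$. For every $\eta>0$, the distance in (7), taken with $\zeta_j^\nu$ in place of $\zeta_j$ and with $s_1=\min(\min_jT_{\zeta_j^\nu}-\eta,\,1/\eta)$, tends to zero in probability.

(ii) The limiting flow around streak $j$ is

$$V_1\Big(s-\frac{\mathcal G_j}{2\sigma(\tau_*)},\ x+x_j,\ y-jd,\ z\Big).$$

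All the $\mathcal G_j$ and $x_j$ are independent. Each $x_j$ is uniform over a streamwise period, and $\mathbb P(\mathcal G_j\le a)=\exp(-e^{-a})$.

(iii) In the dense row, the limit almost surely loses the reflection symmetry and keeps the period $d/2$.

(iv) In the sparse row, the limit is almost surely invariant under no spanwise reflection of the row and no nontrivial spanwise shift of it.

Part (iii) is the first stage reported in [1]. Part (iv), with $M=2$, is what [1] defines as randomization: the symmetry is lost and the period doubles. In the limit these defects have positive size, independent of $Re$.

## IV. Analysis

A plain energy estimate loses a factor $e^{CRe}$ over the times considered, and it says nothing about the regularity of $v$. We therefore attach to $v$ a smooth flow $w$ without a wall, and we measure the unstable amplitudes with an accurate adjoint solution.

Let $D$ be $\Omega$ extended to all $z\in\mathbb R$. Extend $F$ from $z\ge-h+2$ to a smooth bounded function $\tilde F$ whose $z$- and $\tau$-derivatives are $O(1/H)$. Then $\tilde F\to0$ locally uniformly. Put

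$$\bar U=\tilde F+\sum_jS(y-jd,z,\tau),\qquad W=e^{\theta\sqrt{1+z^2}/d},\qquad \|w\|_l=\|w\|_{H^l}+\|Ww\|.$$

Take $\theta>0$ so small that $\theta/d$ is below half the least nonzero horizontal wave number. Then $P$ is bounded in the weighted $L^2$ norm, uniformly in $\nu$. Indeed, at horizontal wave number $k\neq0$ its nonlocal kernel is $O(|k|e^{-|k||z-z'|})$, and at $k=0$ it is local. We write $[w]$ for the $L^2$ norm over the set where $\rho$, measured from the nearest streak, is less than $R$.

### 4.1 An energy inequality with a small growth rate

**Lemma 1.** Let $l\ge3$ and $\eta>0$. Let $w$ and $B$ be solenoidal on $D$, with

$$\partial_tw+\bar U\partial_xw+(w\cdot\nabla\bar U)e_x+B\cdot\nabla w-\nu\Delta w+\nabla p=G. \tag{8}$$

There are $R$, $C$ and a quadratic form $E$, uniformly equivalent to $\|w\|_l^2$, such that for small $\nu$

$$E'\le(\eta+C\|B\|_l)E+C[w]^2+C\|G\|_lE^{1/2}.$$

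The same holds on $D_0$ with a frozen $S$ in place of $\bar U$, with $\nu=0$ and $W=1$.

*Proof.* Put $f=w\cdot\nabla\bar U$. Split $p=p_1+p_2$, where $\Delta p_1=-2\partial_xf$ and $\nabla p_2=(1-P)(G-B\cdot\nabla w)$. Then $\|\nabla p_1\|_l\le C\|f\|_l$. Since $\nabla\cdot(B\cdot\nabla w)$ contains only first derivatives,

$$\|\nabla p_2\|_l\le C\mathcal N,\qquad \mathcal N=\|G\|_l+\|B\|_l\|w\|_l.$$

Let $\mathcal D=\partial_t+\bar U\partial_x+B\cdot\nabla-\nu\Delta$. Then $\mathcal Df=-\nabla\bar U\cdot\nabla p_1+f_1$, where

$$f_1=(G-\nabla p_2)\cdot\nabla\bar U+w\cdot\mathcal D\nabla\bar U-2\nu\,\partial_iw\cdot\nabla\partial_i\bar U.$$

So $\mathcal D\Delta f$ is the right side of (4), with $\bar U$ for $S$, plus $\Delta f_1-[\Delta,B\cdot\nabla]f$. Since $\partial_t\bar U=O(\nu)$,

$$\|\mathcal D\Delta f\|_{H^{l-2}}\le C\big(\|f\|_{H^{l-1}}+\mathcal N+\nu\|w\|_{H^{l+1}}\big). \tag{9}$$

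For small $\beta>0$ define

$$|u|_k^2=\sum_{|\gamma|\le k}\beta^{2(\gamma_2+\gamma_3)}\|\partial^\gamma u\|^2,\qquad E=|\Delta f|_{l-2}^2+\beta^{2l-2}|w|_l^2+\|Ww\|^2.$$

Differentiate $E$ and estimate the terms in turn.

* Each commutator with $\bar U\partial_x$ exchanges at least one $y$- or $z$-derivative for an $x$-derivative. These terms total at most $C\beta E$, with $C$ independent of $\beta$.
* The pressure drops out of $|w|_l^2$. Since $\|f\|_{H^l}\le C\beta^{2-l}|\Delta f|_{l-2}+C\|f\|$, the term $fe_x$ contributes at most $C\beta E+C_\beta\|f\|^2$.
* By interpolation, the first term in (9) contributes at most $\beta E+C_\beta\|f\|^2$. The last term is absorbed by the dissipation $\nu\beta^{2l-2}|\nabla w|_l^2$, at a cost $C_\beta\nu E$.
* The terms with $B$, $G$ and $p_2$ contribute at most $C_\beta\mathcal NE^{1/2}$.
* The remaining terms from $\|Ww\|^2$ are at most $(\beta+C\nu)E+C_\beta\|Wf\|^2$.

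Choose $\beta$ small. Away from the streaks $|\nabla\bar U|\le Ce^{-\theta_0\rho}+C/H$ for some $\theta_0>0$. So for large $R$ and small $\nu$ we have $C_\beta\|Wf\|^2\le C[w]^2+\eta E/2$. ∎

### 4.2 The frozen problem

Let $\Pi w=\langle w,\varphi^*\rangle\varphi+\langle w,\overline{\varphi^*}\rangle\bar\varphi$.

**Lemma 2.** Fix $\tau$ and $l\ge3$.

(a) For some $\gamma>0$, the operator $e^{sL}(1-\Pi)$ has norm at most $Ce^{(\sigma-\gamma)s}$ on $H^l$, for $s\ge0$.

(b) For each $\zeta$, problem (6) has at most one solution.

*Proof.* (a) Lemma 1 gives, for every $\eta>0$,

$$\|e^{sL}w\|_{H^l}\le Ce^{\eta s}\|w\|_{H^l}+C_s\Big(\int_0^s[e^{s'L}w]^2ds'\Big)^{1/2}.$$

The unit ball of $H^l$ is precompact for the last seminorm, by the theorems of Rellich and Arzelà–Ascoli. Nussbaum's formula [14] expresses the essential spectral radius as the exponential growth rate of the measure of noncompactness of the iterates. It follows that this radius is at most $1$ for $e^L$. The spectrum outside any larger circle consists of finitely many eigenvalues of finite multiplicity, and they come from eigenvalues of $L$. Now apply (A).

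(b) Let $V$ and $\hat V$ be two solutions, and put $w=V-\hat V$. By (a) and the equality of the two values of $\zeta$, $e^{(s-s')L}w(s')\to0$ as $s'\to-\infty$. Hence

$$w(s)=-\int_{-\infty}^se^{(s-s')L}P(V\cdot\nabla w+w\cdot\nabla\hat V)\,ds'.$$

If $\|w\|_{H^4}=O(e^{as})$ with $a\ge\sigma$, this gives $\|w\|_{H^3}=O(e^{(a+\sigma)s})$. Integrate Lemma 1 from $-\infty$, with $l=4$, $B=V$ and $G=-w\cdot\nabla\hat V$. It gives the same improved rate in $H^4$.

By induction $w$ decays faster than every exponential as $s\to-\infty$. The $L^2$ energy estimate then gives $w=0$. ∎

### 4.3 The adjoint solution

**Lemma 3.** There is a function $m(t)$ with

$$m(0)=1,\qquad m'/m=\lambda(\nu t)+o(1),$$

and there are smooth solenoidal fields $\Psi_j(t)$ in the harmonic $e^{i\alpha x}$, supported in $\Omega_j\cap\{|z|\le h/2\}$, with the following properties. They hold uniformly for $0\le t\le t_1=\tau_1/\nu$.

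(a) $\|\bar m\Psi_j-\varphi^*(x,y-jd,z,\nu t)\|_{L^2(\Omega_j)}\to0$ and $\|\nabla\Psi_j\|_\infty\le C\nu^{-2}/|m|$.

(b) $\partial_t\Psi_j+U\partial_x\Psi_j-(\Psi_j)_1\nabla U+\nu\Delta\Psi_j$ is a gradient plus a field of $L^2$ norm $O(\nu^\infty)/|m|$.

*Proof.* On $D_0$, with $U^0=\tilde F+S$, solve backward

$$-\partial_t\psi=U^0\partial_x\psi-\psi_1\nabla U^0-\nabla p+\nu\Delta\psi,\qquad\nabla\cdot\psi=0,\qquad\psi(t_1)=\varphi^*(\tau_1). \tag{10}$$

Put $a(t)=\langle\varphi(\nu t),\psi(t)\rangle$. Since $\varphi$ is smooth and localized, $a'=-\lambda a+o(1)\|\psi\|$.

We claim that $\|\psi/\bar a-\varphi^*\|\to0$ uniformly. Otherwise, along a sequence $\nu\to0$, this norm reaches a fixed $\eta_0>0$ for the first time, going backward, at some $t^0$. On $[t^0,t_1]$ we then have $a'/a=-\lambda+o(1)$. We may assume that $\nu t^0$ converges. With the spectral data at $\nu t^0$, put

$$\hat\psi(s)=\psi(t^0+s)/\overline{a(t^0)}-e^{-\bar\lambda s}\varphi^*.$$

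This field solves (10) with a source that tends to zero in $L^2$ on bounded intervals. Moreover

$$\|\hat\psi(0)\|=\eta_0,\qquad\langle\varphi,\hat\psi(0)\rangle=0,\qquad\limsup_{\nu\to0}\|\hat\psi(s)\|\le Ce^{-\sigma s}.$$

If $t_1-t^0$ stays bounded, then $\hat\psi(t_1-t^0)\to0$, and the energy estimate gives $\hat\psi(0)\to0$. This is a contradiction.

Otherwise, take a weak limit $\psi^\infty$, which solves the frozen inviscid adjoint equation for $s\ge0$. For smooth $w$ in the same harmonic, Lemma 2(a) gives

$$\langle w,\psi^\infty(0)\rangle=\langle e^{sL}(1-\Pi)w,\psi^\infty(s)\rangle=O(e^{-\gamma s}).$$

Hence $\psi^\infty=0$.

In a fixed nonzero harmonic, $p=\Delta^{-1}\big(\nabla U^0\cdot\partial_x\psi-\nabla\cdot(\psi_1\nabla U^0)\big)$ is a compact operator of $\psi$, up to $O(1/H)$. So the pressure $\hat p$ of $\hat\psi$ tends to zero in $L^2$. For $\mathcal E=\|\hat\psi_1\|^2+\beta^2\|(\hat\psi_2,\hat\psi_3)\|^2$, equation (10) gives

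$$-\mathcal E'\le C\beta\,\mathcal E+(C\|\hat p\|+o(1))\mathcal E^{1/2}.$$

Choose $C\beta<\sigma_0$. Then $\limsup\mathcal E(0)\le Ce^{(\sigma_0-2\sigma)s}$ for every $s>0$, again a contradiction. The claim is proved.

Put $m=a(0)/a$, and divide $\psi$ by $\overline{a(0)}$. For small fixed $\theta_1>0$, the weighted energy estimate for (10) gives

$$-\frac d{dt}\|e^{\theta_1\rho}\psi\|\le C\|\psi\|+o(1)\|e^{\theta_1\rho}\psi\|.$$

Since $\|\psi\|\asymp1/|m|$ grows exponentially backward in time, $\|e^{\theta_1\rho}\psi\|\le C/|m|$. In a fixed harmonic the inviscid terms are bounded on every $H^l$, so parabolic smoothing gives $\|\psi\|_{H^l}\le C_l\nu^{-l/2}/|m|$.

Let $\ell=d$ in the sparse row and $\ell=h$ in the dense row. By interpolation, $\psi$, $p$ and their derivatives are $O(\nu^\infty)/|m|$ in $L^2(\rho>\ell/4)$. Take a cutoff $\chi(y,z)$ equal to one for $\rho\le\ell/4$ and zero for $\rho\ge\ell/3$. Define

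$$\Psi_0=\chi\psi-(i\alpha)^{-1}(\psi\cdot\nabla\chi)e_x,$$

and let $\Psi_j$ be its translate by $jd$. These fields are solenoidal. On the support of $\chi$, $U-U^0$ and its gradient are $O(\nu^\infty)$. Both (a) and (b) follow. ∎

The same function $m$ serves for every streak. This is why their amplitudes remain comparable after an exponentially large growth.

### 4.4 The wall and the weak solution

We use the feedback known as nudging in data assimilation [15]. Put $\eta=\sigma_0/4$. Let $\chi_1$ be a cutoff of fixed size around the streaks, so wide that $|\nabla U|\le\eta/8$ wherever $\chi_1\ne1$. Let $\mathcal Tr$ be the mollification of $\chi_1r$ at scale $\nu$, and put $\Gamma=2\sup|\nabla U|$.

Given a solution $v$, let $w$ solve (8) with

$$B=w,\qquad G=\Gamma\,\mathcal T^*\mathcal T(v-w),\qquad w(0)=0.$$

The force is smooth, so $w$ exists as long as $\|w\|_5$ stays finite.

Let $\chi_2(z)$ vanish for $z\le-h+2$ and equal one for $z\ge-h+3$. With horizontal derivatives marked by $\parallel$, put

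$$\tilde w=\chi_2w-\nabla_\parallel\Delta_\parallel^{-1}(\chi_2'w_3),\qquad r=v-\tilde w.$$

The horizontal mean of $w_3$ is zero, so $\tilde w$ is well defined. It is solenoidal and vanishes near the plate.

**Lemma 4.** Fix an integer $n\ge6$. While $\|w\|_5$ is bounded, there is a continuous function $Q$ with

$$\|w\|_5+\nu^{-n}\|r\|\le CQ,\qquad Q(0)=\varepsilon\nu^{-J-n-1},\qquad\|G\|_5\le C\nu^{n-5}Q,$$

$$(Q^2)'\le(\sigma_0+CQ)Q^2+C[w]^2. \tag{11}$$

On bounded time intervals, $Q$ stays bounded as long as $\|\nabla w\|_\infty$ does.

*Proof.* Interpolation and equation (8) give

$$\|W^{1/2}w\|_{H^2}+\|W^{1/2}\partial_tw\|\le C(\|w\|_5+\|r\|).$$

By (1), $W^{-1/2}=O(\nu^\infty)$ in the strip $z\le-h+3$. Outside the strip, $U-\bar U$ and its gradient are $O(\nu^\infty)$. The correction in $\tilde w$ costs only powers of $d$. Hence $\tilde w$ solves the equation in (2) with force $G+G_1$, where $\|G_1\|=O(\nu^\infty)(\|w\|_5+\|r\|)$.

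Combine the energy inequality for $v$ with the weak form tested against $\tilde w$, as in the usual weak–strong argument:

$$\tfrac12\|r(t)\|^2+\nu\!\int_0^t\!\|\nabla r\|^2\le\tfrac12\|\varepsilon\xi\|^2+\int_0^t\!\Big(-\langle r\cdot\nabla(Ue_x+\tilde w),r\rangle-\Gamma\|\mathcal Tr\|^2+\langle\varepsilon g-G_1,r\rangle\Big).$$

We have $\|\chi_1r\|^2\le2\|\mathcal Tr\|^2+C\nu^2\|r\|_{H^1}^2$. So the feedback and the viscosity absorb the production near the streaks. It follows that $\|r\|^2\le I$, where

$$I(0)=\varepsilon^2\nu^{-2J-2},\qquad I'=(\eta+2\|\nabla\tilde w\|_\infty)\|r\|^2+C(\varepsilon^2\|g\|^2+\|G_1\|^2).$$

Put $Q^2=E+\nu^{-2n}I$, with $E$ from Lemma 1 for $l=5$. We have $\|G\|_5\le C\nu^{-5}\|r\|$ and $\varepsilon^2\|g\|^2\le\nu^2I$. Together with Lemma 1, these give (11).

For the last assertion, replace $E$ by $\|w\|_{H^5}^2+\|Ww\|^2$. The standard commutator estimate bounds the growth rate of the resulting quantity by $C(1+\|\nabla w\|_\infty)$. ∎

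### 4.5 The long stage of growth

Put

$$Z_j=\langle v,\Psi_j\rangle,\qquad\Theta(t)=\varepsilon\big(1+\nu^{-J-n-1}e^{-\sqrt\nu\,t}\big).$$

**Lemma 5.** For each $K$ there are $\delta>0$ and $C_1$ such that the following holds for small $\nu$. If $Q\le\delta$ and all $|Z_j|\le K\Theta$ on an interval $[0,t]\subset[0,t_1]$, then $Q\le C_1|m|\Theta$ on that interval.

*Proof.* Suppose this fails along a sequence with $\nu\to0$, $\delta\to0$ and $C_1\to\infty$. Let $t^0$ be the first time at which $Q=C_1|m|\Theta$. Since $Q(0)\le\Theta(0)$ and $Q'\le CQ$, we have $t^0\to\infty$. Assume that $\nu t^0$ converges, and take the spectral data at its limit. For each fixed $s\le0$,

$$\frac{Q(t^0+s)}{Q(t^0)}\le\frac{|m(t^0+s)|}{|m(t^0)|}e^{\sqrt\nu|s|}\longrightarrow e^{\sigma s}.$$

Around each streak, a subsequence of $w(t^0+s)/Q(t^0)$ converges locally and strongly to a field $w^\infty$. The nonlinearity, the viscosity and the feedback vanish in the limit. Thus $\partial_sw^\infty=Lw^\infty$ on $D_0$, and $\|w^\infty(s)\|_{H^5}\le Ce^{\sigma s}$ for $s\le0$.

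At $t^0$ we have

$$|\langle w,\bar m\Psi_j\rangle|/Q\le K/C_1+C\nu^n\to0.$$

By Lemma 3(a), $\Pi w^\infty(0)=0$, and therefore $\Pi w^\infty(s)=0$ for all $s$. Apply Lemma 2(a) from an initial time tending to $-\infty$. It gives $w^\infty=0$.

So $[w(t^0+s)]/Q(t^0)\to0$ uniformly for $-1\le s\le0$. Integrating (11) over this interval gives $1\le e^{\sigma_0-2\sigma}$, which is false. ∎

### 4.6 Proof of Theorem 1

*The amplitudes are almost conserved.* Test (2) against $\Psi_j$. On its support $v=w+r$. In the quadratic term, the part containing only $w$ is $-\langle w\cdot\nabla w,\Psi_j\rangle$. The parts containing $r$ are at most $C\nu^{n-2}Q^2/|m|$. Lemma 3 therefore gives

$$|Z_j'-\varepsilon\langle g,\Psi_j\rangle|\le\big(CQ^2+O(\nu^\infty)Q\big)/|m|. \tag{12}$$

Suppose that the $\zeta_j^\nu$ are bounded, and apply Lemma 5 with $K=\sup|\zeta_j^\nu|+3$. Consider times at which $\varepsilon|m|\le\delta_1$, for a small fixed $\delta_1$. At such times

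$$\varepsilon|m|e^{-\sqrt\nu\,t}=O(\nu^\infty).$$

Indeed, $\varepsilon|m|$ is exponentially small for $t\le\nu^{-3/4}$, and $e^{-\sqrt\nu\,t}\le e^{-\nu^{-1/4}}$ afterwards.

The function $|m|\Theta^2$ grows at a rate of at least $\sigma_0/2$. So, while the hypotheses of Lemma 5 hold, that lemma and the integral of (12) give

$$Q\le C\varepsilon|m|+O(\nu^\infty), \tag{13}$$

$$|Z_j/\varepsilon-\zeta_j^\nu|\le C\nu^{-J}e^{-\sigma_0t/2}+C\varepsilon|m|+O(\nu^\infty). \tag{14}$$

The first term on the right of (14) bounds the forcing that has not yet acted, and it is less than $\Theta/\varepsilon$. For small $\delta_1$, these estimates strictly improve both hypotheses of Lemma 5. By continuity, they and the bound $Q\le C_1|m|\Theta$ hold until $\varepsilon|m|=\delta_1$ or $t=t_1$.

*Part (i).* Replace $(\varepsilon,\xi,g)$ by $(\varepsilon\nu^{-J},\nu^J\xi,\nu^Jg)$. The coefficients $\zeta_j^\nu$ become bounded, and the new noise level is still exponentially small. Now use $\|v\|\le C|m|\Theta$ and $|m(t)|=\exp[(N(\nu t)+o(1))/\nu]$.

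*Identification of the limit.* Define $t_\nu$ by $\varepsilon|m(t_\nu)|=1$. Then $\nu t_\nu\to\tau_*$, and $m(t_\nu+s)/m(t_\nu)\to e^{\lambda s}$. Define $x_\nu$ by $\varepsilon m(t_\nu)=e^{-i\alpha x_\nu}$, and shift $x$ by it.

Take $s_0$ so negative that (13) and (14) hold up to $t_\nu+s_0$. Around streak $j$, every local limit $V$ of $w(t_\nu+s)$ solves the Euler equation in (6) for $s\le s_0$. By (13), (14) and Lemma 3(a),

$$\|V(s)\|_{H^5}\le Ce^{\sigma s},\qquad\langle V(s),\varphi^*\rangle=e^{\lambda s}\big(\zeta_j+O(e^{\sigma s})\big).$$

By Lemma 2(b), $V=V_{\zeta_j}$, and the whole sequence converges. This also proves that $V_\zeta$ exists for every $\zeta$: take $g=0$, and for $\xi$ take $2\operatorname{Re}(\zeta\varphi(0))$, cut off as in Lemma 3.

*Convergence in energy.* The energy identity for $w$ is

$$\tfrac12\frac d{ds}\|w\|^2=-\langle w\cdot\nabla\bar U,w_1\rangle+o(1).$$

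Up to $O(1/H)$, the production is localized at the streaks. It therefore converges to the sum of the productions of the $V_{\zeta_j}$. By (13), all energies are uniformly small at very negative $s$. Hence $\|w\|^2\to\sum_j\|V_{\zeta_j}\|^2$. Together with local convergence, this gives $L^2$ convergence in each cell. Since $\|v-w\|_{L^2(\Omega)}\le C\nu^nQ$, we obtain (7) up to $s_0$.

*The nonlinear stage.* Continue toward $s_1$ as long as

$$\|\nabla w\|_\infty\le1+\max_j\sup_{s\le s_1}\|\nabla V_{\zeta_j}\|_\infty.$$

By Lemma 4, $Q$ stays bounded. By uniqueness for the Euler equations, the local limits are still the $V_{\zeta_j}$, and the energy argument applies again. Interpolation between $L^2$ and $H^5$ gives uniform convergence of the gradients in each cell. So the displayed bound is never attained, and (7) holds up to $s_1$.

*Part (iii).* In $|z|>h/2$, the $L^2$ norm of $v$ is at most $C(e^{-\theta h/2d}+\nu^n)Q$. The integer $n$ was arbitrary. ∎

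### 4.7 Proof of Theorem 2

We have $\mathbb E\|\xi\|^2\le\nu^{-J}$, so (3) holds with probability tending to one. Also

$$\zeta_j^\nu=\sum_i\eta_i\langle q_i,\Psi_j(0)\rangle.$$

By Lemma 3(a) and the vanishing mesh size, the largest coefficient tends to zero. For the same reasons, the cell averages of $\Psi_j(0)$ approach $\Psi_j(0)$ in $L^2$.

The supports of the $\Psi_j$ are disjoint and $\|\varphi^*\|=1$, so $\mathbb E\,\zeta_j^\nu\overline{\zeta_k^\nu}\to\delta_{jk}$. The product $\Psi_j\cdot\Psi_k$ has zero mean in $x$, so $\mathbb E\,\zeta_j^\nu\zeta_k^\nu\to0$. Lindeberg's central limit theorem gives the Gaussian limit.

Uniqueness in (6) implies

$$V_\zeta(s,x)=V_1\Big(s+\frac{\log|\zeta|}\sigma,\ x+\frac{\arg\zeta}\alpha-\frac{\operatorname{Im}\lambda}{\alpha\sigma}\log|\zeta|\Big). \tag{15}$$

In particular, $V_\zeta$ and $T_\zeta$ depend continuously on $\zeta$. Theorem 1 holds along every sequence on which the coefficients converge, so it is uniform for bounded coefficients. The coefficients are tight, and (i) follows.

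For a standard complex Gaussian variable, $|\zeta|^2$ is exponentially distributed, and $\arg\zeta$ is uniform and independent of it. So (15) gives (ii), with $\mathcal G_j=-\log|\zeta_j|^2$.

Since the mode is sinuous, uniqueness also gives $\mathcal RV_\zeta=V_{-\zeta}$. In the dense row it shows that $V_\zeta$ has period $d/2$. By backward uniqueness for the Euler equations, solutions with different $\zeta$ differ at every time. As $\zeta_0\ne0$ almost surely, (iii) follows.

In the sparse row, invariance under reflection in $y=kd/2$ requires $\zeta_{k-j}=-\zeta_j$ for all $j$ modulo $M$. Invariance under the shift $kd$ requires $\zeta_{j+k}=\zeta_j$ for all $j$. Apart from the trivial shift, each of these events has probability zero. This proves (iv). ∎

## V. Hypothesis

The statements of this section are not proved.

Our theorems end when the first of the Euler solutions ceases to be smooth, if that ever happens. They do not describe developed turbulence. They also do not cover the spatially developing compressible flow of [1], or a geometry held fixed as $Re$ grows, because (1) is used to keep the wall layer weak.

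We conjecture that the same mechanism operates on the overlapping ring cycles of [1], with round-off as the seed. Where one antisymmetric mode of growth rate $\sigma$ dominates, this gives two tests. Each additional decimal digit of precision should delay the asymmetry by about $(\log10)/\sigma$, without changing its initial shape. Runs with independent rounding should have onset times with a Gumbel spread of scale $1/(2\sigma)$.

## VI. Conclusion

For the streaky boundary layers of Section II, the following has been proved.

1. Noise is necessary for randomization, but it need not be large. The threshold for onset by slow time $\tau$ is $\exp(-N(\tau)Re)$, sharp at exponential order.
2. The shape of the asymmetric flow is an internal property. Every Leray–Hopf solution follows the same Euler solution around each excited streak. No shift between C-type and K-type transition is needed.
3. The asymmetry appears first in the middle of the layer, even when the noise acts everywhere. Its location alone therefore cannot show that noise is absent.
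4. The randomness survives as the noise vanishes. For independent cell noise, its law consists of Gumbel delays and uniform streamwise shifts, whatever the noise distribution.
5. A dense row loses reflection symmetry and keeps its period. A sparse row loses both, and its streaks become independent.

## References

[1] Thapa, M., Lu, P., Liu, C., DNS study for the origin of the flow randomization in late boundary layer transition, arXiv:1402.6188, 2014.

[2] Meyer, D. G. W., Rist, U., Kloker, M. J., Investigation of the flow randomization process in a transitional boundary layer, in High Performance Computing in Science and Engineering '03, Springer, 2003, 239–253.

[3] Lin, C., Schmidt, O. T., Boundary layer transition as succession of temporal and spatial symmetry breaking, arXiv:2510.27046, 2025.

[4] Liao, S., Spatial symmetry invariance of three-dimensional Navier–Stokes turbulence, arXiv:2610.33115, 2026.

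[5] Grenier, E., On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53, 2000.

[6] Grenier, E., Nguyen, T. T., $L^\infty$ instability of Prandtl layers, Ann. PDE 5, 2019, arXiv:1803.11024.

[7] Lin, Z., Zeng, C., Unstable manifolds of Euler equations, Comm. Pure Appl. Math. 66, 2013, arXiv:1112.4525.

[8] van Ingen, J. L., A suggested semi-empirical method for the calculation of the boundary layer transition region, Report VTH-74, Delft, 1956.

[9] Bakhtin, Y., Exit asymptotics for small diffusion about an unstable equilibrium, Stochastic Process. Appl. 118, 2008.

[10] Andersson, P., Brandt, L., Bottaro, A., Henningson, D. S., On the breakdown of boundary layer streaks, J. Fluid Mech. 428, 2001.

[11] Gohberg, I. C., Sigal, E. I., An operator generalization of the logarithmic residue theorem and the theorem of Rouché, Math. USSR Sbornik 13, 1971.

[12] Lin, C. C., The Theory of Hydrodynamic Stability, Cambridge University Press, 1955.

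[13] Simon, B., The bound state of weakly coupled Schrödinger operators in one and two dimensions, Ann. Phys. 97, 1976.

[14] Nussbaum, R. D., The radius of the essential spectrum, Duke Math. J. 37, 1970.

[15] Azouani, A., Olson, E., Titi, E. S., Continuous data assimilation using general interpolant observables, J. Nonlinear Sci. 24, 2014.
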